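\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{claim}[equation]{Claim}
\numberwithin{equation}{section}

\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\ree}{\mathbb{R}^{n+1}}
\newcommand{\dd}{\mathbb{D}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\sbf}{\mathbf{S}}
\newcommand{\oT}{\widetilde{\Omega}}
\newcommand{\hm}{\omega}
\newcommand{\vp}{\varphi}
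\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Tilings, Poisson kernels and uniform rectifiability]{Bounded Poisson Kernels and
Tilings of the Complement of a Uniformly Rectifiable Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every $n$-dimensional uniformly rectifiable set in $\ree$, $n\ge1$, lies
in an Ahlfors-David regular set $\Sigma$ all of whose complementary components are
Lipschitz domains, as close to cubes as we wish. The components can be chosen to have
bounded Poisson kernels, so that harmonic measure satisfies the weak-$A_\infty$ estimate
with the optimal exponent $1$. The set $\Sigma$ also supports a $(1,1)$-Poincar\'e
inequality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

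Rectifiability of a boundary controls harmonic measure only when the domain is well
connected. On the positive side are the theorem of F. and M. Riesz \cite{RR} in the
plane, and its scale invariant analogues for Lipschitz domains \cite{Da} and chord-arc
domains \cite{DJ,Se}. On the negative side is the example of Bishop and Jones \cite{BiJ}.
The exact amount of connectivity needed for the weak-$A_\infty$ property was identified
in \cite{AHMMT}.

Bortz and Hofmann \cite{BH} found a substitute that needs no connectivity. For each
dyadic cube $Q$ of a uniformly rectifiable (UR) set $E\subset\ree$, they built an open
set $\oT_Q\subset\ree\setminus E$ of diameter comparable to that of $Q$, whose boundary
contains a fixed fraction of $Q$. This open set has an Ahlfors-David regular (ADR)
boundary and 2-sided corkscrews, and its components are chord-arc domains. They deduced
that its harmonic measure is in weak-$A_\infty$, with some exponent $\theta>0$.

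We strengthen each of these conclusions. The fixed fraction becomes all of $E$, the
components fill the complement of $E$, each of them is almost a cube, and $\theta=1$.
Definitions are given below. For now, an \emph{$\eps$-cube} is an open cube one of whose
faces has been replaced by a nearby graph of slope at most $\eps$.

\begin{theorem}\label{t1}
Let $E\subset\ree$, $n\geq1$, be an $n$-dimensional UR set, let
$0<\eps\le 1/(10\sqrt n)$, and let $O$ be either $\ree$ or an open cube. There is an open
set $\oT\subset O\setminus E$, with boundary $\Sigma$, such that:
\begin{enumerate}
\item[(i)] every connected component of $\oT$ is an $\eps$-cube;
\item[(ii)] $\Sigma$ is ADR, $\oT$ satisfies the strong 2-sided corkscrew condition, and
\[ E\cap\overline O\subset\Sigma=\overline O\setminus\oT; \]
\item[(iii)] $H^n$-almost every point of $\Sigma\cap O$ lies on the boundary of exactly
two components of $\oT$.
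\end{enumerate}
The ADR and corkscrew constants depend only on $n$, $\eps$ and the UR character of $E$.
\end{theorem}

If $O$ is a cube containing $Q$, of comparable diameter, we recover
\cite[Theorem 1.1]{BH}, with $Q\subset\partial\oT_Q$ in place of
$H^n(Q\cap\partial\oT_Q)\gtrsim H^n(Q)$. If $O=\ree$, one open set serves at all scales
and locations. Keeping only the components that lie in a given open set, we obtain the
following.

\begin{corollary}\label{c1}
Let $\Omega\subset\ree$ be open, with UR boundary. Apart from a subset of an ADR set,
$\Omega$ is the union of pairwise disjoint $\eps$-cubes $D_j$ such that
\[ \sum_j H^n\big(\partial D_j\cap B(X,r)\big)\le Cr^n,\qquad X\in\ree,\ r>0. \]
If $\Omega$ is bounded, then $\sum_jH^n(\partial D_j)\le CH^n(\partial\Omega)$.
\end{corollary}

This is a higher dimensional counterpart of the theorem of Jones \cite{Jo} that a simply
connected planar domain with rectifiable boundary splits into Lipschitz domains of
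controlled total boundary length. The closest earlier result is due to Krandel
\cite[Theorem C]{Kr}, who covers a domain with UR boundary by Lipschitz domains with
\emph{bounded overlap}. He obtains disjoint domains when the boundary is Reifenberg flat
and satisfies a pointwise bound on sums of squared $\beta$-numbers
\cite[Theorem A]{Kr}. (He also considers Reifenberg flat boundaries that are not ADR,
which we do not treat.) Mourgoglou and Tolsa \cite{MT}, see also \cite{MPT}, construct
disjoint Lipschitz subdomains of a corkscrew domain with UR boundary, but a buffer region
is left between them. In another direction, \cite{AS} and \cite{KS} together show, in
every codimension, that a UR set lies in an ADR set with big pieces of Lipschitz graphs.
In codimension 1 this follows from Theorem \ref{t1} and \cite{DJ}.

Our second theorem concerns harmonic measure.

\begin{theorem}\label{t2}
The set $\oT$ of Theorem \ref{t1} can be chosen so that its harmonic measure has the
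following property. If $X\in\oT$, $x\in\Sigma$, $r>0$, $0<\kappa\le1$, and
$\dist(X,\Sigma\cap B(x,r))\ge\kappa r$, then
\begin{equation}\label{eqRH}
\hm^X(F)\le C\kappa^{-n}\,\frac{H^n(F)}{r^n}\,\hm^X\big(B(x,2r)\big)
\end{equation}
for all Borel sets $F\subset\Sigma\cap B(x,r)$. In particular, the Poisson kernel
$k^X=d\hm^X/dH^n$ exists, and $k^X(y)\le C|X-y|^{-n}$ for almost every $y\in\Sigma$. Here
$C$ depends only on $n$, $\eps$ and the UR character of $E$.
\end{theorem}

Taking $X$ to be a corkscrew point gives the harmonic measure estimate of \cite{BH} with
$\theta=1$. Theorem \ref{t2} is not a formal consequence of Theorem \ref{t1}: a
re-entrant ridge, however shallow, makes the Poisson kernel of an $\eps$-cube unbounded.

Neither parameter can be pushed further. An exponent $\theta>1$ would force $\hm^X$ to
vanish, as one sees by splitting $F$ into small pieces. Theorem \ref{t1} fails for
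$\eps=0$ when $E$ is a sphere, since countably many hyperplanes meet a sphere in a null
set, contrary to (iii). Nor can the hypothesis be weakened.

\begin{corollary}\label{c2}
For an ADR set $E\subset\ree$ and $0<\eps\le1/(10\sqrt n)$, statements {\rm(a)} and
{\rm(b)} below are equivalent. If $n\ge2$, they are also equivalent to {\rm(c)}.
\begin{enumerate}
\item[(a)] $E$ is UR.
\item[(b)] $E$ lies in an ADR set whose complementary components are all $\eps$-cubes.
\item[(c)] $E$ lies in the boundary of an open set which has an ADR boundary and interior
corkscrews, and which satisfies \eqref{eqRH}.
\end{enumerate}
\end{corollary}

Hyde, Villa and Violo \cite{HVV} recently proved that a bounded UR subset of
$\mathbb R^m$, of any codimension, lies in an ADR subset of $\mathbb R^{m+1}$ that supports
a $(1,1)$-Poincar\'e inequality. In Proposition \ref{pPI} we show that our set $\Sigma$
supports this inequality. Thus, in codimension 1, the extra dimension is not needed.

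Let us indicate what is borrowed in the proofs and what is new. As in \cite{BH}, we start
from the bilateral corona decomposition of \cite{HMM}, which rests on \cite{DS1,DS2}.
Displacing a corona graph by a distance function to produce Lipschitz subdomains is a
known device; see \cite{BHHLN,MT}. So is stopping when the density of harmonic measure
changes; see \cite{GMT}, and \cite{Jo} for a conformal version. The main new ingredient
is Proposition \ref{pgraph}, which tiles a cube cut by a graph in arbitrary position by
turning the dyadic grid a little at a time. It allows us to fill the gaps between the
Lipschitz subdomains exactly. We do not use the extrapolation of Carleson measures on
which \cite{BH} relies.

We now define the terms used above.

\begin{definition}({\bf ADR, UR}).
A closed set $E\subset\ree$ is ADR if $C^{-1}r^n\le H^n(E\cap B(x,r))\le Cr^n$ whenever
$x\in E$ and $0<r<\diam E$. It is UR if, in addition, there are $c,M>0$ such that for all
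such $x$ and $r$, some $M$-Lipschitz image of a ball of radius $r$ in $\rn$ meets
$E\cap B(x,r)$ in a set of measure at least $cr^n$. The constants $C,c,M$ form the
\emph{UR character} of $E$.
\end{definition}

\begin{definition}({\bf Corkscrews}).
An open set $\Omega$ satisfies the \emph{strong 2-sided corkscrew condition} if every
ball $B(x,r)$ with $x\in\partial\Omega$ and $r<\diam\partial\Omega$ contains two balls of
radius $cr$ that lie in different components of $\ree\setminus\partial\Omega$, at least
one of them in $\Omega$. If only a ball in $\Omega$ is required, we speak of
\emph{interior corkscrews}.
\end{definition}

\begin{definition}({\bf Weak-$A_\infty$}).
Let $\Sigma$ be ADR, and let $B_0$ be a ball centered on $\Sigma$. A measure $\mu$ on
$\Sigma$ is in weak-$A_\infty(\Sigma\cap B_0)$, with exponent $\theta$, if
$\mu(F)\le C(r^{-n}H^n(F))^\theta\mu(B(x,2r))$ whenever $x\in\Sigma$,
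$B(x,2r)\subset B_0$, and $F\subset\Sigma\cap B(x,r)$ is Borel.
\end{definition}

\begin{definition}({\bf $\eps$-cube}).
An $\eps$-cube of side $\ell$ is the image under a Euclidean isometry of a set
\[ \{(z,t): z\in(0,\ell)^n,\ 0<t<g(z)\}, \]
where $g$ is $\eps$-Lipschitz and $|g-\ell|\le\eps\ell$.
\end{definition}

\begin{remark}\label{rcube}
We always assume that $\eps\le1/(10\sqrt n)$. On $[0,\ell]^{n+1}$, the map
$(z,t)\mapsto(z,tg(z)/\ell)$ differs from the identity by a $2\eps$-Lipschitz map. Hence
an $\eps$-cube is a $(1+3\eps)$-bi-Lipschitz image of a cube. It is also star-shaped with
respect to the ball of radius $\ell/4$ about $(\ell/2,\dots,\ell/2)$. So it is a Lipschitz
domain, and in particular a chord-arc domain, with constants depending only on $n$. Its
lower Lebesgue density is at least $c(n)$ at each point of its closure. Consequently, the
closures of pairwise disjoint $\eps$-cubes have bounded overlap.
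\end{remark}

\subsection{Additional Notation and Definitions}

\begin{itemize}
\item Constants $c,C$, and those implicit in $\lesssim$ and $\approx$, depend at most on
$n$, $\eps$ and the UR character of $E$. Constants $c_n,C_n$ depend only on $n$. We write
$\sigma=H^n|_E$, and $B_n(z,s)$ for a ball in $\rn$.

\item The letters $I,J$ denote closed cubes in $\ree$, and $\ell(I)$ is the side length. A
\emph{grid} $\D$ is a rotated copy of the family of closed dyadic cubes. A family
$\F\subset\D$ is \emph{$A$-packed} if
\[ \sum_{J\in\F,\ J\subset R}\ell(J)^n\le A\,\ell(R)^n\qquad\text{for all }R\in\D. \]
It is \emph{packed} if this holds with $A\lesssim1$.

\item For $\eta\le1$, an \emph{$\eta$-graph} is a set $\Gamma=\{(z,\vp(z)):z\in\rn\}$, in
some orthonormal coordinates $(z,t)$, where $\vp$ is $\eta$-Lipschitz. Its \emph{axis}
$\nu$ is the unit vector in the $t$ direction. We put $\pi(z,t)=z$ and
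$\psi(z,t)=t-\vp(z)$. Then $\psi$ is $2$-Lipschitz,
$\dist(\cdot,\Gamma)\le|\psi|\le2\dist(\cdot,\Gamma)$, and
\begin{equation}\label{eqmono}
\psi(X+sv)-\psi(X)\ge s\,(v\cdot\nu-\eta),\qquad s>0,\ |v|=1.
\end{equation}

\item For $W\subset\ree$ we put $\|W\|=\sup_{X,r}r^{-n}H^n(W\cap B(X,r))$.
\end{itemize}

\begin{definition}({\bf Tiling}).
An \emph{$M$-tiling} of a cube $I$ is a family of pairwise disjoint $\eps$-cubes
$D\subset I$, called \emph{tiles}, whose \emph{wall} $W=I\setminus\bigcup D$ satisfies
$\|W\|\le M$. The tiling \emph{avoids} a set if no tile meets that set.
\end{definition}

\begin{lemma}[{\bf Dyadic cubes on $E$}, \cite{DS1,DS2,Ch}]\label{ldyadic}
Let $E$ be ADR. There are $a_0\in(0,1]$ and $C_1,\gamma>0$, depending only on $n$ and the
ADR constant, and Borel partitions $\dd_k$ of $E$, each refining the one before, with the
following properties. Here $k\in\mathbb Z$ if $E$ is unbounded; otherwise $k\ge k_0$,
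where $2^{-k_0}\approx\diam E$. For $Q\in\dd_k$ put $\ell(Q)=2^{-k}$. Then
$\diam Q\le C_1\ell(Q)$, there is $x_Q\in Q$ with $E\cap B(x_Q,a_0\ell(Q))\subset Q$, and
\begin{equation}\label{eqthin}
\sigma\big(\{x\in Q:\dist(x,E\setminus Q)\le\varrho\,\ell(Q)\}\big)
\le C_1\varrho^\gamma\sigma(Q),\qquad 0<\varrho<a_0.
\end{equation}
\end{lemma}

We write $\dd=\bigcup_k\dd_k$, and note that $\sigma(Q)\approx\ell(Q)^n$. Cubes are
labelled by their generation, and $Q\subset Q'$ includes the requirement
$\ell(Q)\le\ell(Q')$. A family in $\dd$ is \emph{Carleson} if, for each $Q_0\in\dd$, its
members contained in $Q_0$ have total measure at most $C\sigma(Q_0)$.

\section{A bilateral corona decomposition adapted to Green functions}\label{s2}

A \emph{regime} is a family $\sbf\subset\dd$ with a \emph{top} $Q(\sbf)\in\sbf$ that
contains all its members, such that $Q\in\sbf$ and $Q\subset Q'\subset Q(\sbf)$ imply
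$Q'\in\sbf$. The construction uses uniform rectifiability only through the next lemma.

\begin{lemma}[{\cite[Lemma 2.2]{HMM}; see also \cite[Section 2]{BH}}]\label{lcorona}
Let $E$ be UR, let $\eta>0$ be small, and let $K$ be large. Then $\dd$ is the disjoint
union of a family $\B$ and of regimes $\sbf$, in such a way that $\B$ and the family of
tops are Carleson, with constants depending also on $\eta$ and $K$. Moreover, each $\sbf$
has an $\eta$-graph $\Gamma_\sbf$ such that, for $Q\in\sbf$ and
$B_Q^*=B(x_Q,K\ell(Q))$,
\begin{equation}\label{eqbil}
\sup_{x\in E\cap B_Q^*}\dist(x,\Gamma_\sbf)
+\sup_{y\in\Gamma_\sbf\cap B_Q^*}\dist(y,E)<\eta\,\ell(Q).
\end{equation}
\end{lemma}

We set $N_1=4+\sqrt{n+1}$, and fix $K\ge N_1+C_1$. The parameter $\eta\le a_0/10$ will be
fixed in Section \ref{s4}. Until then, constants may depend on it.

Let $\Gamma$ be an $\eta$-graph, and put $U^\pm=\{\pm\psi>0\}$. Let $u^\pm$ be a Green
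function of $U^\pm$ with pole at infinity, that is, a positive harmonic function in
$U^\pm$ that vanishes continuously on $\Gamma$ (see \cite{KT}). We define
\[ \Theta^\pm(z,s)=s^{-1}u^\pm\big(z,\vp(z)\pm s\big),\qquad z\in\rn,\ s>0. \]
The following lemma collects the classical facts that we need.

\begin{lemma}\label{lgreen}
{\rm(a)} There are functions $b^\pm$ with $\|b^\pm\|_{BMO(\rn)}\le C_n$, whose means over
any ball $B_n(z,s)$ differ from $\log\Theta^\pm(z,s)$ by at most $C_n$.

{\rm(b)} Let $y=(z,\vp(z))$. Suppose that $v$ is continuous and subharmonic in $B(y,r)$,
that $0\le v\le1$, and that $v=0$ off $U^\pm$. Then
\[ \sup_{B(y,s)}v\le C_n\,\frac sr\,\frac{\Theta^\pm(z,s)}{\Theta^\pm(z,r)},
\qquad0<s\le r. \]
\end{lemma}

\begin{proof}
We take the sign $+$ and omit it. Extend $u$ by zero. The measure $\Delta u$ is harmonic
measure with pole at infinity, and it gives $B(y,s)$ a mass comparable to
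$s^n\Theta(z,s)$ \cite{JK,KT}. By Dahlberg's theorem \cite{Da}, its projection to $\rn$
is $w\,dz$, where $w$ is an $A_\infty$ weight with constants depending only on $n$. Thus
$\Theta(z,s)$ is comparable to the mean of $w$ over $B_n(z,s)$. For an $A_\infty$ weight,
$\log w\in BMO$, and the arithmetic and geometric means over balls are comparable
\cite[Chapter IV]{GR}. This proves (a), with $b=\log w$.

For (b), let $V$ be the harmonic function in $\{|\pi X-z|<r/4,\ 0<\psi(X)<r/4\}$ with the
same boundary values as $v$. Then $v\le V\le1$, and $V$ vanishes on $\Gamma$. The boundary
Harnack principle and Harnack's inequality give $V\le C_nu/(r\Theta(z,r))$ in
$U\cap B(y,c_nr)$. The Carleson estimate gives $u\le C_ns\,\Theta(z,s)$ in $B(y,s)$ (see
\cite{JK} for both). This proves (b) for $s\le c_nr$. For larger $s$ it follows from
$v\le1$ and Harnack's inequality.
\end{proof}

Let $b=(b^+,b^-)$, and let $b(z,s)$ be its mean over $B_n(z,s)$. Since $b\in BMO$,
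\begin{equation}\label{eqbmo}
|b(z,s)-b(z',s')|\le C(n,A)\quad\text{if }A^{-1}\le s/s'\le A\text{ and }|z-z'|\le As.
\end{equation}
For $Q\in\sbf$ we put $z_Q=\pi x_Q$ and $b_Q=b(z_Q,\ell(Q))$, where $\pi$ and $b$ are
those of $\Gamma_\sbf$.

\begin{lemma}\label{lrefine}
In Lemma \ref{lcorona}, we may arrange that $|b_Q-b_{Q'}|\le C$ whenever $Q$ and $Q'$ lie
in the same regime.
\end{lemma}

\begin{proof}
Fix $\sbf$ and a large constant $\Lambda$. For $R\in\sbf$, let $\F(R)$ consist of the
maximal cubes $Q\in\sbf$ with $Q\subset R$ and $|b_Q-b_R|>\Lambda$. Let $Q,Q'\in\F(R)$ be
distinct, with $\ell(Q')\le\ell(Q)$. By \eqref{eqbil},
\[ a_0\ell(Q)\le|x_Q-x_{Q'}|\le(1+\eta)|z_Q-z_{Q'}|+4\eta\,\ell(Q), \]
so that $|z_Q-z_{Q'}|\ge a_0\ell(Q)/2$. The balls $B_n(z_Q,a_0\ell(Q)/4)$, $Q\in\F(R)$, are
therefore pairwise disjoint, and they lie in $B_n(z_R,C\ell(R))$. If $\Lambda$ is large,
\eqref{eqbmo} shows that the mean of $b$ over each of them differs from $b_R$ by at least
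$\Lambda/2$. Hence
\[ \sum_{Q\in\F(R)}\sigma(Q)\le\frac C\Lambda\int_{B_n(z_R,C\ell(R))}|b-b_R|\,dz
\le\frac C\Lambda\,\sigma(R)\le\frac12\sigma(R), \]
once $\Lambda$ is fixed large enough.

The new tops are $Q(\sbf)$, the cubes $R\in\F(Q(\sbf))$, the cubes of the families $\F(R)$,
and so on. The regime of a new top $R$ consists of the cubes of $\sbf$ that lie in $R$ but
in no member of $\F(R)$. It keeps the graph $\Gamma_\sbf$, and $b_Q$ varies by at most
$2\Lambda$ on it. Given $Q_0\in\dd$, the new tops that come from $\sbf$ and lie in $Q_0$
have total measure at most $2\sigma(Q_0\cap Q(\sbf))$. If there are any, then either
$Q(\sbf)\subset Q_0$ or $Q_0\in\sbf$, and the latter holds for at most one $\sbf$. So the
new tops are Carleson.
\end{proof}

We now transfer this information to the standard grid $\D$ of $\ree$. Given a family
$\M\subset\D$ of \emph{marked} cubes, and $I\in\D$, let $\U(I)$ be the set of cubes
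$J\subset I$ of $\D$ such that no $J'$ with $J\subset J'\subset I$ is marked.

\begin{lemma}\label{lmark}
There is a packed family $\M\subset\D$ with the following property. For each
$I\in\D\setminus\M$ that meets $E$, there is an $\eta$-graph $\Gamma$ such that, for all
$J\in\U(I)$:
\begin{enumerate}
\item[(a)] $\dist(x,\Gamma)\le\ell(J)$ for every $x\in E\cap J$;
\item[(b)] if $\dist(J,\Gamma)\le\ell(J)$, then
$\Theta^\pm(\pi X,\ell(J))\approx\Theta^\pm(\pi X,\ell(I))$ for every $X\in J$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the regimes of Lemma \ref{lrefine}. Call $Q\in\dd$ \emph{special} if $Q\in\B$, or
if $Q$ is a top, or if $Q$ lies in a regime $\sbf$ and
$\dist(Q,E\setminus Q(\sbf))\le N_1\ell(Q)$. Summing \eqref{eqthin} over generations gives
\[ \sum\big\{\sigma(Q):Q\subset Q_1,\ \dist(Q,E\setminus Q_1)\le N_1\ell(Q)\big\}
\lesssim\sigma(Q_1),\qquad Q_1\in\dd. \]
Let $Q\subset Q_0$ be special of the third kind. If $Q(\sbf)\subset Q_0$, then $Q$ appears
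in this sum for $Q_1=Q(\sbf)$. Otherwise it appears for $Q_1=Q_0$. It follows that the
special cubes are Carleson.

For $J\in\D$, let
\[ \dd(J)=\{Q\in\dd:\ \ell(Q)=\ell(J),\ \dist(Q,J)\le2\ell(J)\}. \]
We mark $J$ if $\dd(J)$ contains a special cube. Each $Q$ belongs to $\dd(J)$ for boundedly
many $J$. As $J$ ranges over the subcubes of a given $R\in\D$, the members of $\dd(J)$ all
descend from boundedly many cubes of $\dd$ of length at most $\ell(R)$. So these marked
cubes are packed. If $E$ is bounded, we also mark every $J$ that meets $E$ and has
$\ell(J)>2^{-k_0}$. There are boundedly many of these of each size, so $\M$ is packed.

Let $I\notin\M$ meet $E$. Then $\dd(I)$ is nonempty and contains no special cube. Let
$Q,Q'\in\dd(I)$ lie in the regimes $\sbf,\sbf'$, with $\ell(Q(\sbf))\le\ell(Q(\sbf'))$.
Since $\dist(Q,Q')\le N_1\ell(Q)$ and $Q$ is not special, we have
$Q'\subset Q(\sbf)\subset Q(\sbf')$. Thus $Q(\sbf)\in\sbf'$, and $\sbf=\sbf'$. So $\dd(I)$
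lies in a single regime $\sbf$, and we take $\Gamma=\Gamma_\sbf$.

Let $J\in\U(I)\setminus\{I\}$ have parent $\widehat J$. A cube $Q\in\dd(J)$ is not special,
so it lies in the same regime as its parent, which belongs to $\dd(\widehat J)$. By
induction, $\dd(J)\subset\sbf$ for all $J\in\U(I)$. Now (a) follows from \eqref{eqbil},
applied to the cube of $\dd(J)$ that contains $x$.

For (b), we first show by induction that $\dd(J)\ne\emptyset$ if $J\in\U(I)$ and
$\dist(J,\Gamma)\le\ell(J)$. This is known for $J=I$. Otherwise $\widehat J$ satisfies the
same hypotheses, so there is $Q\in\dd(\widehat J)\subset\sbf$. Take $y\in\Gamma$ with
$\dist(y,J)\le\ell(J)$. By the choice of $K$ we have $y\in B_Q^*$, so
$\dist(y,E)<2\eta\,\ell(J)$ by \eqref{eqbil}. Hence $\dist(J,E)<2\ell(J)$, and
$\dd(J)\ne\emptyset$.

Finally, take $Q\in\dd(J)$, $Q'\in\dd(I)$ and $X\in J$. By \eqref{eqbmo}, the means
$b(\pi X,\ell(J))$ and $b(\pi X,\ell(I))$ are within a bounded distance of $b_Q$ and
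$b_{Q'}$ respectively. Lemmas \ref{lrefine} and \ref{lgreen}(a) now give (b).
\end{proof}

\section{Tiling a cube cut by a Lipschitz graph}\label{s3}

The set $E$ plays no role in this section. We begin with a way of adding up walls.

\begin{lemma}\label{lglue}
Let $\F$ be an $A$-packed family in a grid $\D$. For $J\in\F$, let $W_J\subset J$ satisfy
$\|W_J\|\le M$. Assume that $W_J\cap\interior J'=\emptyset$ whenever $J'\in\F$ and
$J'\subsetneq J$. Then $W=\bigcup_{J\in\F}W_J$ satisfies $\|W\|\le C_n(1+M+AM)$.
\end{lemma}

\begin{proof}
Let $R\in\D$. If $W_J$ meets $\interior R$, then either $J\subset R$, or $J$ is the smallest
member of $\F$ that strictly contains $R$. Adding the measure of $\partial R$, we get
$H^n(W\cap R)\le C_n(1+M+AM)\ell(R)^n$. A ball of radius $r$ is covered by $2^{n+1}$ cubes
of $\D$ of side less than $4r$.
\end{proof}

Put $\alpha=\eps/(8\sqrt n)$ and $\eta_0=\alpha/4$. We say that a tile $D$ is
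\emph{supported} at $x\in\partial D$ if $D$ lies on one side of a hyperplane through $x$.

\begin{proposition}\label{pgraph}
There is $M_0=M_0(n,\eps)$ such that, for every cube $I$ and every $\eta_0$-graph $\Gamma$,
some $M_0$-tiling of $I$ avoids $\Gamma$. Moreover, each tile $D$ is supported at every
point of $\partial D\setminus\Gamma$.
\end{proposition}

\begin{proof}
The \emph{tilt} of $\Gamma$ relative to $I$ is the least angle between the axis of $\Gamma$
and a line parallel to an edge of $I$. For $k\ge1$, consider the following statement.

\smallskip\noindent
$\mathbf{H}(k)$: \emph{the proposition holds, with a constant $M_k=M_k(n,\eps)$, whenever
the tilt is at most $k\alpha$.}
\smallskip

It suffices to reach $k\ge2/\alpha$. In both steps of the induction we may assume that
$I=[0,1]^{n+1}$.

\smallskip\noindent{\bf Proof of $\mathbf H(1)$.}
Suppose that the axis is within angle $\alpha$ of the last coordinate direction. By
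\eqref{eqmono}, each line in that direction meets $\Gamma$ exactly once. The chords of
$\Gamma$ make an angle at most $2\alpha$ with $\rn\times\{0\}$. So in the standard
coordinates, $\Gamma$ is the graph of a function $f$ with Lipschitz constant at most
$\tan2\alpha\le\eps/(2\sqrt n)$. We tile the part of $I$ below $\Gamma$; the part above is
treated by reflection.

Let $h=\min(1,\max(0,f))$ and $N=\lceil2/\eps\rceil$. Consider the maximal closed dyadic
cubes $P\subset[0,1]^n$ such that
\[ N\ell(P)\le h_P:=\min_Ph. \]
They do not overlap, and they cover $[0,1]^n\cap\{h>0\}$. None of them is $[0,1]^n$, so
maximality gives $h\le3N\ell(P)$ on $P$. Thus $m=\lfloor h_P/\ell(P)\rfloor$ lies between
$N$ and $3N$. Cut the column $\{z\in\interior P,\ 0<t<h(z)\}$ at the heights $jh_P/m$,
$1\le j<m$. We have
\[ \ell(P)\le h_P/m\le(1+\eps/2)\ell(P),\qquad 0\le h-h_P\le\eps\,\ell(P)/2\ \text{ on }P. \]
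So the $m$ open pieces are $\eps$-cubes, and they lie below $\Gamma$. They are supported at
all points of their flat faces. The remaining face, the roof of the top piece, lies in
$\Gamma\cup\{t=1\}$, and the hyperplane $\{t=1\}$ supports $I$.

Let $W_P$ be the union of the boundaries of the pieces over $P$. Then $\|W_P\|\le C_nN$ and
$H^n(W_P)\le C_nN\ell(P)^n$. Consider the cubes $P$ that meet the projection of a ball of
radius $r$. At most $C_n$ of them have $\ell(P)>r$, and the others satisfy
$\sum\ell(P)^n\le C_nr^n$. Hence $\|\bigcup_PW_P\|\le C_nN$. The wall lies in the union of
$\partial I$, $\Gamma$, $\bigcup_PW_P$, and the corresponding set above $\Gamma$. This
proves $\mathbf H(1)$.

\smallskip\noindent{\bf Proof that $\mathbf H(k)\implies\mathbf H(k+1)$.}
We may assume that the tilt lies in $(k\alpha,(k+1)\alpha]$. Let $e$ be a unit edge
direction of $I$ closest to the axis $\nu$. Rotate the standard grid by the angle $\alpha$
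in the plane of $e$ and $\nu$, moving $e$ toward $\nu$, and call the new grid $\D'$. By a
\emph{surface} we mean either $\Gamma$ or one of the $2n+2$ hyperplanes that contain a face
of $I$. The rotation moves no direction by more than $\alpha$. Hence \emph{every surface is
an $\eta_0$-graph with tilt at most $k\alpha$ relative to the cubes of $\D'$}.

Let $s_0$ be the largest power of $2$ with $s_0\sqrt{n+1}<1$. Among the cubes of $\D'$ of
side at most $s_0$ that meet at most one surface, take the maximal ones, and let $\F$
consist of those that meet $I$. They cover $I\setminus Z$, where $Z$ is the set of points
that lie on two or more surfaces. We claim that $\F$ is $(C_n/\alpha)$-packed, and that
$H^n(Z)=0$.

Let $S\ne S'$ be surfaces that are not a pair of parallel face hyperplanes. We may assume
that $S$ is a face hyperplane, with normal $e_i$. The axis $\nu'$ of $S'$ makes an angle at
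least $\alpha$ with $\pm e_i$; when $S'=\Gamma$, this is because the tilt exceeds $\alpha$.
So there is a unit vector $v\perp e_i$ with $v\cdot\nu'\ge\sin\alpha\ge\alpha/2$. Let
$R\in\D'$ and $s\le\ell(R)$, and let $T$ be the set of points of $R$ within distance
$2s\sqrt{n+1}$ of both $S$ and $S'$. By \eqref{eqmono} for $S'$, each line parallel to $v$
meets $T$ in length at most $C_ns/\alpha$. Since $v$ is parallel to $S$, the projection of
$T$ onto $v^\perp$ has measure at most $C_ns\,\ell(R)^{n-1}$. Thus $T$ has volume at most
$C_n\alpha^{-1}s^2\ell(R)^{n-1}$, and
\begin{equation}\label{eqcodim}
\sum\big\{\ell(J)^n:J\in\D',\ \ell(J)=s,\ J\subset T\big\}
\le C_n\alpha^{-1}s\,\ell(R)^{n-1}.
\end{equation}
Letting $s\to0$ gives $H^n(S\cap S'\cap R)=0$, so $H^n(Z)=0$. Next, $\F$ has at most $C_n$
cubes of side $s_0$. If $J\in\F$ is smaller, its parent meets two surfaces. These are not
parallel face hyperplanes, because the parent has diameter less than $1$. So if
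$J\subset R$, then $J$ is counted in \eqref{eqcodim} for some pair $S,S'$. Summing over the
pairs, and over dyadic $s\le\ell(R)$, proves the claim.

For each $J\in\F$, apply $\mathbf H(k)$ to $J$ and the surface that it meets (or to any
surface, if it meets none). The resulting tiles avoid every surface. Being connected, each
of them lies in $I\setminus\Gamma$ or is disjoint from $I$. We keep those of the first
kind. They are supported at their boundary points off $\Gamma$, by $\mathbf H(k)$ and
because they lie on one side of each face hyperplane. The wall in $I$ is contained in the
union of $Z$ and the walls of the cubes $J\in\F$. Lemma \ref{lglue} gives $\mathbf H(k+1)$,
with $M_{k+1}=C_n\alpha^{-1}(1+M_k)$.
\end{proof}

\section{Carleson packing: proof of Theorem \ref{t1}}\label{s4}

Fix $\eta\le a_0/10$ so small that Lemma \ref{lcorona} applies and $\eta\le c_n\eta_0$,
where $c_n$ is a small dimensional constant. Let $\D$ be the standard grid, and let $\M$ be
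given by Lemma \ref{lmark}. We first describe one step of the construction.

\begin{lemma}\label{lstep}
To each $I\in\D$ one can assign a packed family $\mathcal N(I)\subset\D$ of non-overlapping
proper subcubes of $I$, a family $\M(I)$ of marked subcubes of $I$, and a family
$\mathcal T(I)$ of pairwise disjoint $\eps$-cubes in $I\setminus E$, such that:
\begin{enumerate}
\item[(a)] the members of $\mathcal T(I)$ miss those of $\mathcal N(I)$, and the set $W_I$
of points of $I$ covered by neither family satisfies $\|W_I\|\lesssim1$;
\item[(b)] no cube of $\M(I)$ is contained in a cube of $\mathcal N(I)$;
\item[(c)] $\sum_{J\in\mathcal N(I)}\ell(J)^n\lesssim\sum_{J\in\M(I)}\ell(J)^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf Case 1:} $I\cap E=\emptyset$. Let $\mathcal T(I)=\{\interior I\}$, and let the other
two families be empty.

\smallskip\noindent
{\bf Case 2:} $I$ meets $E$ and is marked. Let $\mathcal N(I)$ consist of the children of
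$I$, and let $\M(I)=\{I\}$ and $\mathcal T(I)=\emptyset$.

\smallskip\noindent
{\bf Case 3:} $I$ meets $E$ and is not marked. Let $\Gamma$ be the graph from Lemma
\ref{lmark}. We use its coordinates $(z,t)$ and its functions $\vp,\pi,\psi$. Let $\F_I$ be
the family of maximal marked subcubes of $I$, and let $z_J$ denote the projection of the
center of $J$. Define
\[ d(z)=\sup_{J\in\F_I}\big(\ell(J)-\eta|z-z_J|\big)_+, \]
with $d=0$ if $\F_I$ is empty, and write $d(X)=d(\pi X)$. Then $d$ is $\eta$-Lipschitz,
$0\le d\le\ell(I)/2$, and
\begin{equation}\label{eqd}
d\ge\ell(J)/2\quad\text{on each }J\in\F_I.
\end{equation}
We also have
\begin{equation}\label{eqE}
|\psi|\le8d\quad\text{on }E\cap I.
\end{equation}
Indeed, if $x\in E$ lies in some $J\in\F_I$, then the parent of $J$ is in $\U(I)$, and Lemma
\ref{lmark}(a) gives $|\psi(x)|\le4\ell(J)\le8d(x)$. If $x\in E\cap I$ lies in no such $J$,
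then it lies in arbitrarily small cubes of $\U(I)$, and $\psi(x)=0$.

\smallskip\noindent\emph{Two graphs enclosing $E\cap I$.}
Take a smooth Whitney partition of unity $\{\chi_i\}$ on $\{d>0\}\subset\rn$, adapted to
$d$. Thus $\chi_i$ is supported in a ball $B_n(z_i,d(z_i)/2)$, these balls have bounded
overlap, and $|\nabla^j\chi_i|\le C_nd(z_i)^{-j}$ for $j=1,2$. The functions
$f^\pm=\vp\pm16d$ are $17\eta$-Lipschitz. Put
\[ h^\pm=\sum_i f^\pm(z_i)\chi_i\ \text{ on }\{d>0\},\qquad h^\pm=\vp\ \text{ on }\{d=0\}. \]
On the support of $\chi_i$ we have $|z-z_i|\le d(z)$, so $|h^\pm-f^\pm|\le17\eta d$. Writing
$\nabla^jh^\pm(z)=\sum_i(f^\pm(z_i)-f^\pm(z))\nabla^j\chi_i(z)$, we get
$|\nabla^jh^\pm|\le C_n\eta\,d^{1-j}$ on $\{d>0\}$, for $j=1,2$. If a segment $[z,z']$ meets
$\{d=0\}$, then $d(z)+d(z')\le|z-z'|$, and so $|h^\pm(z)-h^\pm(z')|\le34\eta|z-z'|$. By the
choice of $\eta$, the graphs $\Gamma^\pm$ of $h^\pm$ are therefore $\eta_0$-graphs, and
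\begin{equation}\label{eqh}
15d\le\pm(h^\pm-\vp)\le17d\ \text{ on }\rn,\qquad
|\nabla^2h^\pm|\le\frac1{2d}\ \text{ on }\{d>0\}.
\end{equation}
The complement of $\Gamma^+\cup\Gamma^-$ is the disjoint union of the open sets
\[ V^+=\{t>h^+(z)\},\qquad V^-=\{t<h^-(z)\},\qquad L=\{h^-(z)<t<h^+(z)\}. \]
By \eqref{eqE} and \eqref{eqh}, the sets $V^\pm$ miss $E\cap I$.

\smallskip\noindent\emph{Cubes between the graphs.}
Among the maximal dyadic cubes $J\subset I$ with $\diam J\le\min_Jd$, let $\W$ consist of
those that meet $L$. They cover $L\cap I$, since $d>0$ on $L$. They are proper subcubes of
$I$, so maximality gives
\begin{equation}\label{eqW}
\diam J\le d\le3\diam J\quad\text{on each }J\in\W.
\end{equation}
If $J\in\W$ and $z\in\pi(J)$, then $\diam J\ge d(z)/3$. Also, since $J$ meets $L$, it lies in
the ball of radius $54d(z)$ about $(z,\vp(z))$. The sets $\pi(J)$, $J\in\W$, thus have
bounded overlap, and
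\begin{equation}\label{eqWpack}
\sum_{J\in\W,\ J\subset R}\ell(J)^n\le C_nH^n\big(\pi(R)\cap\{d>0\}\big),\qquad R\in\D.
\end{equation}
In particular, $\W$ is packed.

Let $\mathcal N(I)$ consist of the cubes of $\W$ that meet $E$. On such a cube $J$,
\eqref{eqE} and \eqref{eqW} give $|\psi|\le8d+(8\eta+2)\diam J\le11d$. Hence $J\subset L$.
Note also that no $J\in\W$ meets both $\Gamma^+$ and $\Gamma^-$. Otherwise the
$2$-Lipschitz function $\psi$ would vary by at least $30\diam J$ on $J$.

\smallskip\noindent\emph{The tiles.}
We use Proposition \ref{pgraph} in two ways.
\begin{itemize}
\item For each sign, apply it to $I$ and $\Gamma^\pm$, and keep the tiles that lie in
$V^\pm$. We call these \emph{outer} tiles.
\item For each $J\in\W\setminus\mathcal N(I)$, apply it to $J$ and one of $\Gamma^\pm$,
chosen so that $J$ misses the other one. Keep the tiles that lie in $L$. We call these
\emph{inner} tiles.
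\end{itemize}
These tiles form $\mathcal T(I)$. They are pairwise disjoint, and they miss $E$ and the
cubes of $\mathcal N(I)$. In each application, a discarded tile is disjoint from the region
in question, by connectedness. So $W_I$ lies in the union of the walls of the tilings just
used. Lemma \ref{lglue}, applied to $\W\setminus\mathcal N(I)$, now gives (a).

\smallskip\noindent\emph{The family $\M(I)$.}
Let $\M(I)=\{J\in\F_I:d(z_J)=\ell(J)\}$. At the center of such a cube, $d<\diam J$. By
\eqref{eqW}, no cube of $\W$ contains $J$, and (b) follows.

The set $\{d>0\}$ is the union of the balls $\beta_J=B_n(z_J,\ell(J)/\eta)$, $J\in\F_I$. If
$J\in\F_I\setminus\M(I)$, there is $J'\in\F_I$ with $\ell(J')-\eta|z_J-z_{J'}|>\ell(J)$. Then
$\beta_J\subset\beta_{J'}$ and $\ell(J')\ge2\ell(J)$. As side lengths are bounded by
$\ell(I)$, finitely many such steps lead to a cube of $\M(I)$. Thus the balls $\beta_J$,
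$J\in\M(I)$, already cover $\{d>0\}$, and \eqref{eqWpack} with $R=I$ gives (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Fix $I_0\in\D$. We define \emph{cells} recursively: $I_0$ is a cell, and if $I$ is a cell,
then so is every member of $\mathcal N(I)$. Cells produced at the same stage do not
overlap. Hence a cell strictly contained in a cell $I$ lies in a member of
$\mathcal N(I)$.

\begin{claim}\label{ccells}
The family of cells is packed.
\end{claim}

\noindent\emph{Proof of the claim.}
If $I$ is a cell and $J\in\M(I)$, then $I$ is the smallest cell that contains $J$, by Lemma
\ref{lstep}(b). So the families $\M(I)$ of distinct cells are disjoint. By Lemma
\ref{lstep}(c) and the packing of $\M$, every cell $I$ satisfies
\[ \sum_{\text{cells }I'\subset I}\ell(I')^n
\le\ell(I)^n+C\sum_{J\in\M,\ J\subset I}\ell(J)^n\lesssim\ell(I)^n. \]
This gives the packing estimate in $R$ if $R$ is a cell or contains $I_0$. If
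$R\subset I_0$ is not a cell, let $I$ be the smallest cell that contains it. Every cell in
$R$ then lies in some $J\in\mathcal N(I)$ with $J\subset R$. We apply the last estimate to
these cubes $J$, and use that $\mathcal N(I)$ is packed. The claim follows.

\smallskip
Collect the families $\mathcal T(I)$ of all cells. These tiles are pairwise disjoint and
avoid $E$. A point of $I_0$ that lies in no tile belongs to some $W_I$, or else to
infinitely many cells. The points of the second kind form an $H^n$-null set, because
$\sum_{\text{cells}}\ell(I)^n<\infty$. By Claim \ref{ccells} and Lemma \ref{lglue},
$\|\bigcup_IW_I\|\lesssim1$. So we have a $C$-tiling of $I_0$ that avoids $E$.

If $O$ is a cube, we may assume that $\overline O=I_0$, since similarities preserve the UR
character. If $O=\ree$, we tile each of the maximal cubes of $\D$ that do not contain the
origin. These cover $\ree\setminus\{0\}$. There are at most $4^{n+1}$ of each size, so they
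are packed, and Lemma \ref{lglue} applies once more. In both cases, let $\oT$ be the union
of the tiles, and let $\Sigma=\overline O\setminus\oT$. Then (i) holds,
$E\cap\overline O\subset\Sigma$, and $\|\Sigma\|\lesssim1$. In particular $\Sigma$ has zero
volume, so $\Sigma=\partial\oT$.

We turn to the lower ADR bound. Let $B=B(x,r)$, with $x\in\Sigma$ and $r<\diam O$. The bound
is clear if $\frac12B$ meets $\partial O$. If $\frac12B$ meets a tile $D$ with
$\diam D\ge r/2$, then it meets $\partial D$, because $x\notin D$. In this case
$H^n(\partial D\cap B)\ge c_nr^n$, and $\partial D\subset\Sigma$. In the remaining case, every
chord of $\frac12B$ longer than $r/2$ lies in $O$ but in no single tile, so it meets
$\Sigma$. Projecting onto a hyperplane gives $H^n(\Sigma\cap B)\ge c_nr^n$.

Next we find corkscrews. Since $\Sigma$ is ADR, every ball of radius $\rho\le r$ contains a
ball of radius $c\rho$ that misses $\Sigma$. Hence $O\cap\frac12B$ contains a ball $B_1$, of
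radius $\approx r$, that lies in some tile $D$. As before, $\partial D$ meets $\frac12B$.
Since $D$ is an $\eps$-cube of diameter $\gtrsim r$, the set $B\setminus\overline D$ contains
a ball of radius $\approx r$. That ball contains a ball $B_2$, of radius $\approx r$, that
misses $\Sigma$. As $D$ is a component of $\ree\setminus\Sigma$, this proves (ii).

It remains to prove (iii). By Remark \ref{rcube},
\begin{equation}\label{eqsum}
\sum_DH^n\big(\partial D\cap B(X,r)\big)\le C_nH^n\big(\Sigma\cap B(X,r)\big)\lesssim r^n.
\end{equation}
So in each ball contained in $O$, the tiles form a partition, up to zero volume, with
finite total perimeter. For such a partition, $H^n$-almost every point either is a point of
density $1$ of one member, or lies in the reduced boundaries of two members
\cite[Theorem 4.17]{AFP}. A Lipschitz domain has density $1$ only at its own points, so the
second alternative holds almost everywhere on $\Sigma\cap O$. At such a point two tiles
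have density $1/2$. By Remark \ref{rcube}, the point is not in the closure of a third.
\end{proof}

Corollary \ref{c1} follows from \eqref{eqsum}, with $E=\partial\Omega$ and $O=\ree$, since
each tile lies in $\Omega$ or is disjoint from it.

\section{Proof of Theorem \ref{t2}}\label{s5}

We show that the set $\oT$ just constructed satisfies \eqref{eqRH}.

\begin{definition}({\bf Linear decay}).
An open set $U$ has \emph{linear decay at $x\notin U$ up to scale $\rho$}, with constant
$C\geq1$, if
\[ \sup_{B(x,s)}v\le C\,\frac sr\,\sup_{B(x,r)}v \]
whenever $0<s\le r\le\rho$, and $v\ge0$ is a bounded, continuous, subharmonic function in
$B(x,r)$ that vanishes off $U$.
\end{definition}

\begin{remark}\label{rdecay}
Linear decay passes to open subsets of $U$. For $A>1$, we may replace $\rho$ by $A\rho$ if
we replace $C$ by $AC$. Linear decay holds, with constant $C_n$, if $x$ lies on the boundary
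of a ball of radius $\rho$ that misses $U$. To see this, shrink that ball to a ball
$B(Y,r/4)$ that still has $x$ on its boundary, and compare $v$ with a radial harmonic
function in the annulus $r/4<|X-Y|<r/2$.
\end{remark}

\begin{lemma}\label{ldecay}
Every tile $D$ has linear decay at every $x\in\partial D$ up to scale $\diam D$, with a
uniform constant.
\end{lemma}

\begin{proof}
If $D$ is supported at $x$, Remark \ref{rdecay} applies. By Proposition \ref{pgraph}, we may
therefore assume that $D$ comes from Case 3 of Lemma \ref{lstep}, for some cell $I$, and
that $x$ lies on the graph used to produce $D$. By symmetry, let this graph be $\Gamma^+$.
We keep the notation of that lemma, and put $z=\pi x$ and $\delta=d(z)$.

Suppose that $\delta>0$. By \eqref{eqh}, $|\nabla^2h^+|\le1/\delta$ on $B_n(z,\delta/2)$. So
each $X\in\Gamma^+\cap B(x,\delta/2)$ is within $|X-x|^2/(2\delta)$ of the tangent hyperplane
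at $x$. Consequently,
\begin{equation}\label{eqballs}
\text{both open balls of radius $\delta/4$ tangent to $\Gamma^+$ at $x$ miss $\Gamma^+$.}
\end{equation}

\noindent{\bf Case 1:} $D$ is an inner tile. Then $\diam D\le\delta$ by \eqref{eqW}, and $D$
lies on one side of $\Gamma^+$. We conclude by \eqref{eqballs} and Remark \ref{rdecay}.

\smallskip\noindent{\bf Case 2:} $D$ is an outer tile. It suffices to show that $V^+$ has
linear decay at $x$ up to scale $\ell(I)$. We first check that
\begin{equation}\label{eqTheta}
\Theta^+(z,s)\approx\Theta^+(z,\ell(I))\qquad\text{if }s>0\text{ and }17\delta\le s\le\ell(I).
\end{equation}
Choose a dyadic cube $J\subset I$ that contains $x$, with $s\le\ell(J)<2s$. If $J$ lay in a
member of $\F_I$, then \eqref{eqd} would give $\delta\ge s/2$, which is false. Hence
$J\in\U(I)$. Also $\dist(J,\Gamma)\le\psi(x)\le17\delta\le\ell(J)$. So \eqref{eqTheta} follows
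from Lemma \ref{lmark}(b) and Harnack's inequality.

Now let $0<s\le r\le\ell(I)$, let $v$ be as in the definition of linear decay for $V^+$, and
put $m(s)=\sup_{B(x,s)}v$. We must show that $m(s)\lesssim(s/r)\,m(r)$.

Assume first that $s\ge17\delta$. The estimate is trivial if $s>r/4$. Otherwise, the point
$y=(z,\vp(z))$ satisfies $|x-y|\le s$, so
\[ B(x,s)\subset B(y,2s)\subset B(y,r/2)\subset B(x,r). \]
Since $V^+\subset U^+$, Lemma \ref{lgreen}(b) and \eqref{eqTheta} give
\[ m(s)\lesssim\frac sr\,\frac{\Theta^+(z,2s)}{\Theta^+(z,r/2)}\,m(r)\lesssim\frac sr\,m(r). \]

If $s<17\delta$, put $r'=\min(r,17\delta)$. By \eqref{eqballs} and Remark \ref{rdecay},
$m(s)\lesssim(s/r')\,m(r')$. Moreover $m(r')\lesssim(r'/r)\,m(r)$, either because $r'=r$, or
by the case just treated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $D$ be the tile that contains $X$, so that $\hm^X$ is the harmonic measure of $D$. Let
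$G$ be the Green function of $D$ with pole at $X$, extended by zero. Away from $X$, the
function $G$ is continuous and subharmonic, and $\Delta G=\hm^X$.

Let $y\in\partial D$ and $0<2s\le\rho\le c_n|X-y|$, with $c_n$ small. Testing $\Delta G$
against a cutoff function gives
\[ \hm^X(B(y,s))\le C_ns^{n-1}\sup_{B(y,2s)}G. \]
The Lipschitz character of $D$ depends only on $n$. So the Carleson estimate, and the
standard comparison of Green function and harmonic measure \cite[Section 4]{JK}, give
\[ \sup_{B(y,\rho)}G\le C_n\rho^{1-n}\hm^X(B(y,\rho)). \]
Lemma \ref{ldecay}, applied to $v=G$, links these two bounds, and yields
\begin{equation}\label{eqgrowth}
\hm^X(B(y,s))\lesssim(s/\rho)^n\,\hm^X(B(y,\rho)).
\end{equation}

Let $x,r,\kappa,F$ be as in the theorem, and put $\rho=c_n\kappa r$. For each
$y\in F\cap\partial D$, \eqref{eqgrowth} applies and $B(y,\rho)\subset B(x,2r)$. Thus
\[ \hm^X(B(y,s))\lesssim s^n(\kappa r)^{-n}\hm^X(B(x,2r)),\qquad 0<s\le\rho/2. \]
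Cover $F\cap\partial D$ by small balls centered on it, sum, and take the infimum over such
covers. This gives \eqref{eqRH}. The bound for $k^X$ follows on taking $r=|X-x|/2$ and
$\kappa=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c2}]
Theorems \ref{t1} and \ref{t2} show that (a) implies (b) and (c). If (b) holds, the
corkscrew argument of Section \ref{s4} applies to the larger ADR set. An ADR set with
2-sided corkscrews has big pieces of Lipschitz graphs \cite{DJ}, and so is UR. If (c) holds
and $n\ge2$, the larger set is again UR, because an ADR boundary whose harmonic measure is
in weak-$A_\infty$ is UR \cite{HLMN}. Finally, an ADR set is UR exactly when all singular
integrals with smooth odd Calder\'on-Zygmund kernels are $L^2$ bounded on it \cite{DS1}.
This property passes to the ADR subset $E$.
\end{proof}

We end with the Poincar\'e inequality announced in the introduction. For $f$ defined on
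$\Sigma$, let $\Lip f(x)=\limsup_{\Sigma\ni y\to x}|f(y)-f(x)|/|y-x|$.

\begin{proposition}\label{pPI}
Let $\Sigma$ be as in Theorem \ref{t1}, with $O=\ree$. For every Lipschitz function $f$ on
$\Sigma$, and every ball $B=B(x,r)$ with $x\in\Sigma$,
\[ \inf_{a\in\mathbb R}\int_{\Sigma\cap B}|f-a|\,dH^n
\lesssim r\int_{\Sigma\cap C_nB}\Lip f\,dH^n. \]
\end{proposition}

Since $\Sigma$ is complete and doubling, this is equivalent to the formulation with upper
gradients \cite{Ke}.

\begin{proof}
We extend $f$ to each tile $D$. Let $\ell$ be the side of $D$, and let $\Phi$ be a
$C_n$-bi-Lipschitz map of $\overline{B(0,\ell)}$ onto $\overline D$. On the sphere
$S=\partial B(0,\ell)$, put $g=f\circ\Phi$, and let $g_0$ be its mean. The tangential
gradient satisfies $|\nabla_Sg|\le C_n(\Lip f)\circ\Phi$ almost everywhere. Define
\[ \tilde f\big(\Phi(\lambda\zeta)\big)=g_0+\min(1,2\lambda)\big(g(\zeta)-g_0\big),
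\qquad\zeta\in S,\ 0\le\lambda\le1, \]
and let $\tilde f=f$ on $\Sigma$. Then $\tilde f$ is Lipschitz on $\Sigma$ and on each
$\overline D$, with a common constant. Splitting a segment at its first and last points in
$\Sigma$, we see that $\tilde f$ is Lipschitz on $\ree$. We claim that
\begin{equation}\label{eqext}
\int_{D\cap2B}|\nabla\tilde f|\,dX\lesssim r\int_{\partial D\cap C_nB}\Lip f\,dH^n.
\end{equation}

If $D$ meets $2B$, then so does $\partial D$, say at $\Phi(\zeta_0)$. Hence
$\Phi^{-1}(D\cap2B)\subset B(\zeta_0,Ar)$, with $A=A(n)$. If $\ell\le2Ar$, then polar
coordinates and the Poincar\'e inequality on $S$ give
\[ \int_D|\nabla\tilde f|\,dX\lesssim\int_S\big(|g-g_0|+\ell\,|\nabla_Sg|\big)\,dH^n
\lesssim\ell\int_S|\nabla_Sg|\,dH^n, \]
and \eqref{eqext} follows. If $\ell>2Ar$, then $\lambda>1/2$ on $B(\zeta_0,Ar)$, so
$\tilde f\circ\Phi$ is constant along rays there. The left side of \eqref{eqext} is then at
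most $Cr\int_{S\cap B(\zeta_0,2Ar)}|\nabla_Sg|\,dH^n$, and \eqref{eqext} follows again.

We now use the trace inequality
$\int_\Sigma|\phi|\,dH^n\le C_n\|\Sigma\|\int_{\ree}|\nabla\phi|\,dX$, valid for compactly
supported Lipschitz functions $\phi$ \cite{MZ}. Take $\phi=(\tilde f-a)\chi$, where $a$ is
the mean of $\tilde f$ over $2B$, and $\chi$ is a cutoff function equal to $1$ on $B$ and
supported in $2B$. With the Euclidean Poincar\'e inequality, this gives
\[ \int_{\Sigma\cap B}|f-a|\,dH^n\lesssim\int_{2B}|\nabla\tilde f|\,dX. \]
It remains to sum \eqref{eqext} over the tiles, using that $\Sigma$ has zero volume and that
the sets $\partial D$ have bounded overlap.
\end{proof}

\end{document}
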